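# The smoothness threshold in the central limit theorem for separable sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central limit theorem for linear spectral statistics of $n^{-1}A^{1/2}XTX^*A^{1/2}$ is known for analytic test functions. We prove it for test functions with $1+\epsilon$ derivatives in $L^1$. The entries need only four moments and a Lindeberg condition. The matrices $A$ and $T$ need not be diagonal, $T$ may be indefinite, and their spectra need no regularity. The exponent $1$ is optimal: the theorem fails for a log-Lipschitz function, even with Gaussian entries. The main tool is a polylogarithmic bound on the centred log-determinant, valid at every distance from the real axis.

## 1. Results

### 1.1 Previous work

Let $X=(x_{jk})$ be a $p\times n$ matrix with independent standardized entries. Let $A\ge0$ and $T=T^*$ be deterministic, and put
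$$B=\tfrac1nA^{1/2}XTX^*A^{1/2},\qquad \mathcal N_n(f)=\operatorname{tr}f(B)-\int f\,d\nu_n .$$
Here $\nu_n$ is $p$ times the usual deterministic equivalent of the spectral distribution [18]. It is defined below.

Bai, Li and Pan [1] proved that $\mathcal N_n(f)$ is asymptotically Gaussian for real entries with fourth moment $3$. Li, Yin and Zheng [11] allowed other fourth moments under diagonality assumptions. Ren, Han, Yang and Chen [13] recently removed both restrictions. All three theorems require $f$ to be analytic.

Non-analytic functions have been treated in special cases.

- For $T=I$, Najim and Yao [12] allow $f\in C^3$ for the fluctuations around the expectation. They need considerably more derivatives to identify the bias, and hence to centre by $\nu_n$.
- For $A=I$ and $T=I$, Shcherbina [14] allows $f\in H^{3/2+\epsilon}$, centring by the expectation.
- Lower regularity is known for the Laguerre unitary ensemble [6], and for Wigner matrices under stronger assumptions on the entries [16, 9]. These models have no population structure.

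We determine the critical smoothness exponent for the general separable model.

### 1.2 Setting

Write $\langle N\rangle=n^{-1}\operatorname{tr}N$ for a square matrix of any size. Fix $C_0\ge1$ and assume the following.

- **(H1)** $p\le C_0n$, $\;0\le A\le I$, $\;\operatorname{tr}A\ge n/C_0$, $\;T\neq0$ and $\|T\|\le C_0$.
- **(H2)** The $x_{jk}$ are independent, real or complex, with $\mathbb Ex_{jk}=0$, $\mathbb E|x_{jk}|^2=1$, $\mathbb Ex_{jk}^2=\theta$ and $\mathbb E|x_{jk}|^4\le C_0$.
- **(H3)** For every $\delta>0$, $\;n^{-2}\sum_{j,k}\mathbb E|x_{jk}|^4\mathbf 1\{|x_{jk}|>\delta\sqrt n\}\to0$.

The condition $A\le I$ is a normalization, since a scalar can be moved into $T$. The condition on $\operatorname{tr}A$ excludes the limiting spectral distribution $\delta_0$ for $A$. This case is also excluded in [13], and the formulas of [1] are not defined for it. The fourth cumulants $\kappa_{jk}=\mathbb E|x_{jk}|^4-|\theta|^2-2$ may vary with $(j,k)$.

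For $z\in\mathbb C^+$, let $(g,h)\in(\mathbb C^+)^2$ be the unique solution of
$$M_1=-A(z+hA)^{-1},\quad M_2=-T(I+gT)^{-1},\quad g=\langle M_1\rangle,\quad h=\langle M_2\rangle. \tag{1.1}$$
Set $M_1(\bar z)=M_1(z)^*$ and $M_2(\bar z)=M_2(z)^*$. The measure $\nu_n$ is defined by
$$\int(z-x)^{-1}d\nu_n(x)=\operatorname{tr}(z+hA)^{-1}.$$
With primes denoting evaluation at $z'$, let
$$\lambda=\langle M_1M_1'\rangle\langle M_2M_2'\rangle,\qquad \tilde\lambda=|\theta|^2\langle M_1M_1'^{\top}\rangle\langle M_2M_2'^{\top}\rangle,$$
$$\chi=n^{-2}\sum_{j,k}\kappa_{jk}(M_1)_{jj}(M_1')_{jj}(M_2)_{kk}(M_2')_{kk},$$
$$\mathfrak b_n(z)=\tfrac12\log(1-\tilde\lambda(z,z))-\tfrac12\chi(z,z),\qquad \mathfrak c_n(z,z')=-\log(1-\lambda)-\log(1-\tilde\lambda)+\chi .$$
For constant $\kappa_{jk}$ these are finite-$n$ versions of the kernels found in [13].

Let $\mathcal F$ be the space of real, compactly supported, absolutely continuous functions $f$ such that
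$$\int_0^1\varpi_f(y)\log^8(e/y)\,\frac{dy}y<\infty,\qquad \varpi_f(y)=\sup_{|t|\le y}\|f'(\cdot+t)-f'\|_{L^1}.$$
It contains all compactly supported functions in $W^{s,1}$, $H^s$ or $C^s$ with $s>1$. After multiplication by a smooth cutoff, it also contains every convex function on $\mathbb R$, and $|x-a|^\epsilon$ for all $a\in\mathbb R$ and $\epsilon>0$.

Fix even smooth functions $\varphi,\psi$ supported in $[-1,1]$, with $\int\varphi=1$ and $\psi=1$ near $0$. For $y\ne0$ define
$$\phi_f(x+\mathrm iy)=\frac1{2\pi}(\partial_x^2+\partial_y^2)\Big[\psi(y)\int f(x+yt)\varphi(t)\,dt\Big],$$
and put
$$\mathfrak m_n(f)=\int\phi_f\,\mathfrak b_n\,d^2z,\qquad \mathfrak v_n(f_1,f_2)=\iint\phi_{f_1}(z)\phi_{f_2}(z')\,\mathfrak c_n(z,z')\,d^2z\,d^2z'.$$

### 1.3 The new theorems

**Theorem 1.** *Assume (H1)–(H3). For functions in $\mathcal F$, the integrals defining $\mathfrak m_n$ and $\mathfrak v_n$ converge absolutely and are bounded in $n$. For every $f\in\mathcal F$,*
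$$\mathbb E\,e^{\mathrm i\mathcal N_n(f)}-\exp\big(\mathrm i\,\mathfrak m_n(f)-\tfrac12\mathfrak v_n(f,f)\big)\longrightarrow0 .$$
*If $\mathfrak b_n$ and $\mathfrak c_n$ converge pointwise, then for $f_1,\dots,f_m\in\mathcal F$ the vector $(\mathcal N_n(f_a))_a$ converges in law to a Gaussian vector with means $\lim\mathfrak m_n(f_a)$ and covariances $\lim\mathfrak v_n(f_a,f_b)$.*

By a cutoff, $f$ needs this regularity only near a compact set that contains $\operatorname{supp}\nu_n$ and, with probability tending to one, the spectrum of $B$. Thus the analytic functions of [1, 13] are included. Random $A,T$ independent of $X$ are handled by conditioning.

In the notation of [1], $A=\mathbf T_{2n}$, $T=c_n\mathbf T_{1n}$, $h=zg^0_{1n}$ and $g=g^0_{2n}/c_n$. In that setting $\chi=0$ and $\tilde\lambda=\lambda$.

**Theorem 2 (sharpness).** *Let $p=n$, $A=I$, and let the entries be real standard Gaussians. There are diagonal matrices $I\le T_n\le5I$, with spectral distributions converging to $\delta_1$, and a fixed compactly supported function $f$ with*
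$$|f(x)-f(y)|\le|x-y|\log(e/|x-y|)\qquad(0<|x-y|\le1),$$
*such that $\mathcal N_n(f)$ is not tight.*

This $f$ belongs to $C^s$, $H^s$ and $W^{s,1}$ for every $s<1$, and the matrices satisfy all the assumptions of [1]. So the critical exponent is exactly $1$ on each of these scales. The sharpness concerns the centring by $\nu_n$ used in [1, 11, 13]. We do not decide the case of arbitrary Lipschitz functions.

Theorem 1 rests on the following estimate. Put
$$D_n(z)=\mathcal N_n(\log|z-\cdot|),\qquad \ell(z)=\log(e+1/|\Im z|).$$

**Theorem 3.** *Assume (H1) and (H2). Let $R_0\ge1$ and $\Omega=\{\|X\|\le R_0\sqrt n\}$. There is $C=C(C_0,R_0)$ such that, for all $n$ and all nonreal $z$ with $|z|\le R_0$,*
$$\mathbb E\,|D_n(z)|\mathbf 1_\Omega\le C\,\ell(z)^8 .$$

### 1.4 Method and standard tools

We reveal the columns of $X$ in random order and replace the unrevealed columns by their deterministic effect on the resolvent. To leading order, the drift does not increase the $\ell^1$ norm of the two main error terms. For this reason no regularity of $\nu_n$ is needed.

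The construction is a discrete version of the method of characteristics [7, 15], and it resembles the barrier method of [4]. It uses a block linearization, as in [8, 13], and a column martingale, as in [2]. Passing from estimates near the real axis to rough test functions follows the strategy of [14, 16, 12].

For matrices, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert–Schmidt norms. For vectors, $|\cdot|$ is the Euclidean norm. If $y$ is the $k$th column of $X$ and $v,N,N'$ are deterministic, direct expansion gives
$$\begin{gathered}\mathbb E|v^*y|^4\le C|v|^4,\\ \mathbb E(y^*Ny-\operatorname{tr}N)(y^*N'y-\operatorname{tr}N')=\operatorname{tr}NN'+|\theta|^2\operatorname{tr}NN'^\top+\sum_j\kappa_{jk}N_{jj}N'_{jj}.\end{gathered}\tag{1.2}$$
In particular, $\operatorname{Var}(y^*Ny)\le C\|N\|_2^2$. We also use the Efron–Stein inequality and the following facts.

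- **(F1)** If $\mathbb E|y_j|^8\le m_8$ for all $j$, then $\mathbb E|y^*Ny-\operatorname{tr}N|^4\le C(\|N\|_2^4+m_8\operatorname{tr}(NN^*)^2)$ [3, Lemma B.26].
- **(F2)** Under (H1) and (H2), $\mathbb E\|X\|\le C\sqrt n$ [10]. If also $|x_{jk}|\le u$, then $\mathbb P(\|X\|>\mathbb E\|X\|+t)\le Ce^{-ct^2/u^2}$ [17, Theorem 2.1.13].
- **(F3)** A real martingale difference array with $\sum_i\mathbb E Y_i^4\to0$, whose conditional variances sum to $v+o_P(1)$ for a constant $v$, satisfies $\sum_iY_i\Rightarrow N(0,v)$ [5, Theorem 35.12].

## 2. The deterministic equivalent

Write $\eta=\Im z>0$. We need one extra parameter $s\in\mathbb C$, with $\Im s>-\eta$. In (1.1), replace $M_1$ by
$$M_1=-A(z+(h+s)A)^{-1}.$$

**Lemma 4.** *The resulting system has a unique solution in $(\mathbb C^+)^2$. It is holomorphic in $(z,s)$ and continuous in $(A,T)$, and*
$$|h|\le C,\qquad \langle M_1M_1^*\rangle\langle M_2M_2^*\rangle\le\frac{\Im h}{\eta+\Im s+\Im h}. \tag{2.1}$$
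*If $|z|\le R_0$ and $s=\mathrm i\sigma$ with $0\le\sigma\le1$, then*
$$|g|\le C/\eta,\qquad \gamma:=\Im g\ge c(\eta+\sigma). \tag{2.2}$$

*Proof.* Let $\eta_0=\eta+\Im s$. For $h\in\mathbb C^+$, define $g=\langle M_1\rangle$ and then $\Phi(h)=\langle M_2\rangle$. Since $A\ge A^2$,
$$\Im g\ge(\eta_0+\Im h)\langle M_1M_1^*\rangle,\qquad \Im\Phi(h)=\Im g\,\langle M_2M_2^*\rangle. \tag{2.3}$$
As $|g|^2\le C_0\langle M_1M_1^*\rangle$, we get $|g|\le C_0/\eta_0$ and $\Im(-1/g)\ge\eta_0/C_0$. For real $|t|\le C_0$ it follows that
$$|1+gt|\ge\max(1-C_0|g|,\ |g|\eta_0/C_0).$$
Hence $\Phi$ is bounded. By (2.3), $\Im\Phi$ is bounded below on bounded subsets of $\mathbb C^+$.

Thus $\Phi\circ\Phi$ maps $\mathbb C^+$ into a compact subset. By the Schwarz–Pick lemma it is a strict contraction of the hyperbolic metric, which gives existence and uniqueness. The compact subset can be chosen locally uniformly in the parameters. Holomorphy follows from Vitali's theorem, and continuity follows from uniqueness.

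At the fixed point, (2.3) gives the second bound in (2.1), and hence $|gh|^2\le C_0$. If $|g|\ge1/(2C_0)$, this bounds $h$. Otherwise $\|M_2\|\le2C_0$, which again bounds $h$. Finally, in the range of (2.2) we have $\langle M_1M_1^*\rangle\ge c\langle A^2\rangle\ge c'$, so (2.3) gives the lower bound on $\gamma$. ∎

Take $s=0$. The function $-\operatorname{tr}(z+hA)^{-1}$ maps $\mathbb C^+$ to itself and is asymptotic to $-p/z$. So $\nu_n$ exists and has mass $p$. For large $|z|$ we have $\Im h\le C\Im g\le C(\eta+\Im h)/|z|^2$, and hence $\Im h\le C\eta$. By Stieltjes inversion, $\operatorname{supp}\nu_n\subset[-C,C]$.

By (2.1) and Cauchy–Schwarz, $|\lambda|,|\tilde\lambda|\le1-c\min(|\Im z|,1)$ and $|\chi|\le C$. Therefore
$$|\mathfrak b_n(z)|\le C\ell(z),\qquad|\mathfrak c_n(z,z')|\le C\ell(z)\ell(z'). \tag{2.4}$$

For $s=\mathrm i\sigma$ define
$$U(z,\sigma)=\log|\det(z+(h+\mathrm i\sigma)A)|+\log|\det(I+gT)|+n\Re(gh),$$
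$$\hat U(z,\sigma)=\log|\det(z+\mathrm i\sigma A-B)|,\qquad \hat g=\langle A(B-z-\mathrm i\sigma A)^{-1}\rangle .$$
The equations for $g,h$ say that the expression defining $U$ is stationary in $g$ and $h$. Differentiating in $z$, and letting $z\to\mathrm i\infty$ to fix the constant, gives $U(z,0)=\int\log|z-x|\,d\nu_n(x)$. Thus
$$D_n(z)=\hat U(z,0)-U(z,0).$$
Differentiating in $\sigma$ gives $\partial_\sigma U=n\Im g$ and $\partial_\sigma\hat U=n\Im\hat g$.

Both $\Im g$ and $\Im\hat g$ extend to positive harmonic functions of $s$ on $\{\Im s>-\eta\}$. By the Poisson representation, their products with $\eta+\sigma$ are nondecreasing in $\sigma$. Consequently,
$$0\le U(z,\sigma)-U(z,0)\le n(\eta+\sigma)\,\Im g(z,\mathrm i\sigma)\,\log(1+\sigma/\eta), \tag{2.5}$$
and the same holds for $\hat U$ and $\hat g$.

In Sections 3–5 we may assume that $A$ and $T$ are invertible. No constant will depend on their inverses, and for each $n$ all quantities in the conclusions are continuous under small perturbations of $A$ and $T$.

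## 3. Revealing one column

Fix $z\in\mathbb C^+$ with $|z|\le R_0$, and $s=\mathrm i\sigma$ with $0\le\sigma\le1$. We work on $\mathbb C^p\oplus\mathbb C^n$. The index $j$ refers to the first summand, and $k,l$ refer to the second. Put $M=M_1\oplus M_2$ and $m_k=(M_2)_{kk}$.

Let $S\subset\{1,\dots,n\}$ be the set of revealed columns. Let $P$ be the projection onto $\mathbb C^p$. Let $P_S$ and $Q$ be the projections onto the coordinates $l\in S$ and $l\notin S$. Writing $x_l$ for the $l$th column of $X/\sqrt n$, define
$$\mathcal X=\sum_{l\in S}(x_le_l^*+e_lx_l^*),\qquad H_S=M^{-1}+\mathcal X+\langle P_SM\rangle P+gP_S,\qquad G=H_S^{-1}. \tag{3.1}$$
The diagonal blocks of $H_S$ are $-zA^{-1}-\mathrm i\sigma-\langle QM\rangle$ and $-T^{-1}-gQ$.

To see that $G$ exists, note that
$$\mathcal T=(T^{-1}+gQ)^{-1}=T-gTQ(I+gQTQ)^{-1}QT$$
satisfies $\Im\mathcal T\le0$ and $\|\mathcal T\|\le C(1+|g|^2/\gamma)$. The Schur complement of the second block therefore has imaginary part at most $-\eta$. Block inversion and (2.2) give
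$$\|G\|\le C\eta^{-C}(1+\|X\|/\sqrt n)^2. \tag{3.2}$$
Schur's formula also gives
$$\hat U-U=\log|\det H_{\{1,\dots,n\}}|-\log|\det H_\emptyset|-\sum_k\Re(gm_k), \tag{3.3}$$
and $\langle PG\rangle=\hat g$ when all columns are revealed.

### 3.1 Normalization

Put
$$\eta_S=\eta+\sigma+\Im\langle QM\rangle,\qquad W=\eta_SP+\gamma Q,\qquad R=W^{1/2}GW^{1/2}.$$
Since $-\Im H_S\ge W$, we have the Ward inequalities
$$RR^*\le\Im R,\qquad R^*R\le\Im R,\qquad\text{and hence}\quad\|R\|\le1. \tag{3.4}$$
Let $\mu_k=\gamma m_k$. The case $S=\emptyset$ shows that $|\mu_k|^2\le\Im\mu_k\le1$. Define
$$K_0=n\gamma(\eta+\sigma),\qquad K=n\gamma\eta_S=K_0+\sum_{l\notin S}\Im\mu_l,\qquad\omega=1-K_0/K .$$
The errors that we follow are
$$d=\operatorname{diag}\big(W^{1/2}(G-M)W^{1/2}\big)\in\mathbb C^{p+n},\qquad \alpha=\sum_jd_j=\operatorname{tr}PR-Kg/\gamma,\qquad\beta=\sum_{l\notin S}d_l .$$
For the rest of this section, condition on the revealed columns and assume
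$$K\ge4,\qquad|\alpha|+|\beta|\le\sqrt K. \tag{3.5}$$

Fix $k\notin S$, and let $\mathbb E_x$ denote expectation over column $k$. Write
$$\rho=R_{kk},\qquad r=r_k=\Im\rho,\qquad\mu=\mu_k,\qquad\varepsilon=(r+\Im\mu)/K,\qquad V=RPR/K.$$
Thus $d_k=\rho-\mu$. By (3.4),
$$\begin{gathered}|\rho|^2\le|Re_k|^2\le r\le1,\qquad|R^*e_k|^2\le r,\qquad\|RP\|_2^2,\ \|PR\|_2^2\le K+|\alpha|,\\ \|V\|_1\le1+|\alpha|/K,\qquad\|V\|\le1/K,\qquad\sum_{l\notin S}r_l\le\omega K+|\beta|.\end{gathered}\tag{3.6}$$

### 3.2 The update

We pass from $H_S$ to $H_{S\cup\{k\}}$ in two steps:
$$H^\sharp=H_S+ge_ke_k^*+x_ke_k^*+e_kx_k^*,\qquad H_{S\cup\{k\}}=H^\sharp+\tfrac{m_k}nP.$$
Let $\Pi=P+Q-e_ke_k^*$. Define $R^\sharp$ and $R^+$ by multiplying $(H^\sharp)^{-1}$ and $H_{S\cup\{k\}}^{-1}$, respectively, on both sides by $\Pi W^{1/2}$.

The bound (3.2) holds for $(H^\sharp)^{-1}$, and (3.4) holds for $R^\sharp$, by the same proofs. The new value of $K$ is $K-\Im\mu$, so $\|R^+\|\le K/(K-1)\le2$.

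Put $\xi=\sqrt{n/K}\,x_k$ and
$$a=\xi^*Re_k,\qquad b=e_k^*R\xi,\qquad\zeta=\xi^*R\xi-g/\gamma,\qquad Y=a+b-\rho(\zeta-\alpha/K).$$
Then $\mathbb E_x\zeta=\alpha/K$ and $\mathbb E_xY=0$. Since
$$H^\sharp-H_S=W^{1/2}\,[e_k,\xi]\begin{pmatrix}g/\gamma&1\\1&0\end{pmatrix}[e_k,\xi]^*\,W^{1/2},$$
the determinant lemma and Woodbury's formula give
$$\Delta:=\frac{\det H^\sharp}{\det H_S}=(1+a)(1+b)-\rho\zeta=1+Y+ab-\rho\alpha/K, \tag{3.7}$$
$$F:=R^\sharp-\Pi R\Pi=\frac{F_0}\Delta,\qquad F_0=\Pi R\big[\zeta e_ke_k^*-(1+b)e_k\xi^*-(1+a)\xi e_k^*+\rho\,\xi\xi^*\big]R\Pi. \tag{3.8}$$
The matrix $F$ has rank at most $2$ and norm at most $2$. Hence $\|F\|_1\le4$ for every value of the new column.

Let $(\Pi_\iota)$ be any family of mutually orthogonal projections with $\Pi_\iota\le\Pi$, not depending on column $k$. Set $\Lambda(N)=(\operatorname{tr}\Pi_\iota N)_\iota$. Then $|\Lambda(N)|\le\|N\|_1$.

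**Lemma 5.** *Under (3.5),*
$$\mathbb E_x\big(|Y|^2+|ab|+|\Delta-1|^2+|\Lambda(F-\rho V)|^2\big)\le Cr/K,\qquad\mathbb E_x\|F\|_1^2\le Cr. \tag{3.9}$$
*Moreover $|\Lambda(R^+-R)|\le C$, and*
$$\mathbb E_x|\Lambda(R^+-R-d_kV)|^2\le C\varepsilon,\qquad \Big|\mathbb E_x\Lambda\Big(R^+-R-d_kV-\frac\alpha KN_k\Big)\Big|\le C\varepsilon. \tag{3.10}$$
*Here $N_k=\Pi(Re_ke_k^*R+\rho^2V)\Pi$, and*
$$\|N_k\|_1\le r(1+|\alpha|/K). \tag{3.11}$$

*Proof.* By (1.2), (3.5) and (3.6),
$$\mathbb E_x(|a|^4+|b|^4)\le C(r/K)^2,\qquad\mathbb E_x|\zeta|^2\le C/K,\qquad\mathbb E_x(|R\xi|^4+|R^*\xi|^4)\le C.$$
These bounds control the first three terms in (3.9). They also give $\mathbb E_x\|F_0\|_1^2\le Cr$. The identity
$$F=F_0+(1-\Delta)F \tag{3.12}$$
and the bound $\|F\|_1\le4$ then give $\mathbb E_x\|F\|_1^2\le Cr$.

Next consider the four terms of $\Lambda(F_0)$.

- The first has second moment at most $r^2\,\mathbb E_x|\zeta|^2\le Cr/K$.
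- The second has coordinates $-(1+b)\xi^*R\Pi_\iota Re_k$. Its second moment is at most $CK^{-1}\sum_\iota|\Pi_\iota Re_k|^2\le Cr/K$. The third is treated in the same way.
- The fourth has coordinates $\rho\,\xi^*R\Pi_\iota R\xi$. Its mean is $\rho\Lambda(V)$, and its total variance is at most $C|\rho|^2K^{-2}\sum_\iota\|\Pi_\iota RP\|_2^2\le Cr/K$.

Together with (3.12), this completes the proof of (3.9).

For the mean, note that $\mathbb E_x[b\,Re_k\xi^*R]=Re_ke_k^*RPR/K$ has trace norm at most $r/K$. The same holds for the term containing $a$. Hence
$$\mathbb E_x\Lambda(F_0)=\Lambda\big(\tfrac\alpha KRe_ke_k^*R+\rho V\big)+O(r/K).$$
Also $\mathbb E_x(1-\Delta)=\rho\alpha/K+O(r/K)$. Write $(1-\Delta)F=(1-\Delta)\rho V+(1-\Delta)(F-\rho V)$, and apply Cauchy–Schwarz and (3.9) to the last term. We obtain
$$\mathbb E_x\Lambda(F)=\Lambda\big(\rho V+\tfrac\alpha KN_k\big)+O(r/K). \tag{3.13}$$

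For the second step of the update, the resolvent identity gives
$$R^+=R^\sharp-\frac\mu KR^\sharp PR^\sharp+\frac{\mu^2}{K^2}R^\sharp PR^+PR^\sharp .$$
Both $\|R^\sharp P\|_2^2$ and $\|PR^\sharp\|_2^2$ are at most $\Im\operatorname{tr}PR^\sharp\le K+|\alpha|+4\le3K$. Thus
$$R^+-\Pi R\Pi=F-\mu\,\Pi V\Pi+\mathcal E,\qquad\|\mathcal E\|_1\le(2|\mu|\,\|F\|_1+6|\mu|^2)/K.$$
In particular $\mathbb E_x\|\mathcal E\|_1^2\le C\varepsilon^2$. The uniform bound and (3.10) now follow from (3.6), (3.9) and (3.13).

Finally, $|\Pi Re_k|^2$ and $|\Pi R^*e_k|^2$ are at most $r-|\rho|^2$. So $\|N_k\|_1\le r-|\rho|^2+|\rho|^2(1+|\alpha|/K)$, which gives (3.11). ∎

### 3.3 The increment of the log-determinant

We have $\det H_{S\cup\{k\}}/\det H^\sharp=\det(I+\frac\mu KPR^\sharp P)$ and $\frac\mu K\operatorname{tr}PR=gm_k+\mu\alpha/K$. Expanding the logarithm and using (3.7) gives
$$\log\Big|\frac{\det H_{S\cup\{k\}}}{\det H_S}\Big|-\Re(gm_k)=\Re\Big(Y-\frac{d_k\alpha}K+Z\Big), \tag{3.14}$$
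where
$$Z=ab+(\log\Delta-\Delta+1)+\frac\mu K\operatorname{tr}PF-\frac{\mu^2}{2K^2}\operatorname{tr}(PR^\sharp)^2+O\Big(\frac{|\mu|^3}{K^2}\Big). \tag{3.15}$$

The matrix $H^\sharp-H_S$ has rank at most two. So on $\Omega$,
$$|\Delta|^{-1}\le\big(1+\|(H^\sharp)^{-1}\|\,\|H^\sharp-H_S\|\big)^2\le C\eta^{-C}.$$
Treating $|\Delta-1|\le1/2$ and $|\Delta-1|>1/2$ separately, we get $\big|\log|\Delta|-\Re(\Delta-1)\big|\le C\ell(z)|\Delta-1|^2$ on $\Omega$. Therefore
$$|\Re Z|\mathbf 1_\Omega\le Z^*:=C\Big(|ab|+\ell(z)|\Delta-1|^2+\frac{|\mu|\,\|F\|_1+|\mu|^2}K\Big),\qquad\mathbb E_xZ^*\le C\ell(z)\varepsilon. \tag{3.16}$$

## 4. Proof of Theorem 3

On $\Omega$ we always have $|D_n(z)|\le Cn\ell(z)$, so we may assume that $n$ is large. Since $D_n(\bar z)=D_n(z)$, we may take $z\in\mathbb C^+$. Put $L=\log n$.

Reveal the columns in a uniformly random order, independent of $X$. At time $i$ the set $S$ has $i$ elements, and $q=n-i$ columns remain. Let $\mathbb E_i$ denote conditional expectation given the first $i$ indices and their columns. Write $[u]=(1+|u|^2)^{1/2}$ for a scalar or vector $u$.

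**Proposition 6.** *There are constants $C_1,C_2$ with the following property. Suppose $K_0\ge L^7$. Let $\tau$ be the first time at which*
$$[d]\le C_1L,\qquad[\alpha]+[\beta]\le C_2L^3$$
*fails, with $\tau=\infty$ if there is no such time. Then, for large $n$, $\;\mathbb P(\tau<\infty)\le2n^{-3}$.*

*Proof.* For large $n$, (3.5) holds at all times $i<\tau$. Consider such a time $i<n$. Let $J=\operatorname{diag}(R^+-\Pi R\Pi)$, and let $J_P,J_Q$ be the sums of its coordinates in the two blocks. The errors after the step satisfy
$$|d^{\rm new}|\le|d+J|,\qquad\alpha^{\rm new}=(1-\Im\mu/K)(\alpha+J_P),\qquad\beta^{\rm new}=\beta-d_k+J_Q. \tag{4.1}$$
Since $k$ is uniform on the complement of $S$,
$$\mathbb E_id_k=\beta/q,\qquad\mathbb E_i|d_k|^2\le|d|^2/q,\qquad\mathbb E_i\Im\mu/K=\omega/q,\qquad\mathbb E_i\varepsilon\le3/q. \tag{4.2}$$

Put $v=\operatorname{diag}V$ and $w=K^{-1}\sum_{k\notin S}\operatorname{diag}N_k$. By (3.4), (3.6) and (3.11),
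$$|v|_1\le1+\frac{|\alpha|}K,\qquad|w|_1\le\Big(\omega+\frac{|\beta|}K\Big)\Big(1+\frac{|\alpha|}K\Big),\qquad|v|_\infty\le\frac1K,\qquad|w|_\infty\le\frac3K. \tag{4.3}$$
In particular $|v|+|w|\le CK^{-1/2}$.

Apply Lemma 5 twice: to the family of coordinate projections below $\Pi$, and to the family $\{P,\,Q-e_ke_k^*\}$. The coordinate of $d_kv$ omitted by $\Lambda$ has size $|d_kV_{kk}|\le2\varepsilon$. Averaging over $k$ gives
$$\mathbb E_iJ=q^{-1}(\beta v+\alpha w)+O(1/q)$$
in Euclidean norm. The second family gives the same identity for each of the two block sums, again with error $O(1/q)$. Using (3.5), (4.2), (4.3) and $|d_k|^2\le2K\varepsilon$, we obtain
$$|\mathbb E_iJ|+\mathbb E_i|J|^2\le C/q, \tag{4.4}$$
$$|\mathbb E_iJ_P|+|\mathbb E_iJ_Q|\le\frac{|\beta|+\omega|\alpha|+C}q,\qquad\mathbb E_i(|J_P|^2+|J_Q|^2)\le\frac{C[d]^2}q. \tag{4.5}$$
Also $|J|,|J_P|,|J_Q|\le C$.

The function $[\cdot]$ is $1$-Lipschitz, and
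$$[u+t]\le[u]+\Re(u^*t)/[u]+|t|^2/2,\qquad|u|^2/[u]\ge|u|-1.$$
By (4.4), the increment $[d+J]-[d]$ is bounded, and its conditional mean and second moment are at most $C/q$.

By (4.1), (4.2) and (4.5), the increment of $[\alpha]+[\beta]$ is bounded and has conditional second moment at most $C[d]^2/q$. Its conditional mean is at most
$$\frac1q\Big(-\omega\frac{|\alpha|^2}{[\alpha]}-\frac{|\beta|^2}{[\beta]}+|\beta|+\omega|\alpha|+C[d]^2\Big)\le\frac{C[d]^2}q.$$
The terms of first order in $|\alpha|$ and $|\beta|$ cancel here. This is why the exact coefficients in (3.11) and (4.3) were needed.

Suppose bounded increments $t_i$ satisfy $\mathbb E_it_i\le u_i$ and $\mathbb E_it_i^2\le u_i$, with $u_i$ deterministic. Then $\mathbb E_ie^{t_i}\le e^{Cu_i}$. By the maximal inequality for supermartingales, all partial sums are at most $C\sum_i u_i+3L$ with probability at least $1-n^{-3}$.

Apply this to the two sequences of increments, stopped at $\tau$. For the first, take $u_i=C/q$; since $\sum_q1/q\le1+L$, this determines $C_1$. For the second, take $u_i=CC_1^2L^2/q$; this determines $C_2$. ∎

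Continue to assume $K_0\ge L^7$. The following sums run over $0\le i<\min(\tau,n)$. The successive values of $K$ decrease by $\Im\mu$, so
$$\sum\Im\mu/K\le\log\big(1+\Im h/(\eta+\sigma)\big)\le C\ell(z).$$
Since $\varepsilon=(2\Im\mu+\Im d_k)/K$, (4.2) gives
$$\mathbb E\sum\varepsilon\le C\ell(z)+CL^4/K_0\le C\ell(z).$$
By (3.9) and (3.16), it follows that $\mathbb E|\sum Y|^2\le C\ell(z)$ and $\mathbb E\sum Z^*\le C\ell(z)^2$.

The variable $d_k\alpha/K$ has conditional mean $\alpha\beta/(qK)$ and conditional second moment at most $|d|^2|\alpha|^2/(qK^2)$. Hence
$$\mathbb E\Big|\sum d_k\alpha/K\Big|\le CL^7/K_0. \tag{4.6}$$
Combining these estimates with (3.3) and (3.14) gives
$$\mathbb E\,|\hat U(z,\sigma)-U(z,\sigma)|\,\mathbf 1_{\Omega\cap\{\tau=\infty\}}\le C\ell(z)^2. \tag{4.7}$$

It remains to choose $\sigma$. If $K_0\ge L^7$ at $\sigma=0$, take $\sigma=0$.

Otherwise, recall from (2.2) that $K_0\ge cn(\eta+\sigma)^2$. At $\sigma=0$ this gives $cn\eta^2\le L^7$, so $L\le C\ell(z)$. At $\sigma=1$ it gives $K_0>L^7$. Choose $\sigma\in(0,1)$ with $K_0=L^7$. On $\{\tau=\infty\}$, the final value of $\alpha$ satisfies
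$$n(\eta+\sigma)\Im\hat g=K_0+\Im\alpha\le2L^7.$$
By (2.5), replacing $\sigma$ by $0$ then changes $U$ and $\hat U$ by at most $CL^7\ell(z)\le C\ell(z)^8$.

In both cases, $\Omega\cap\{\tau<\infty\}$ contributes at most $Cn^{-2}\ell(z)$ to $\mathbb E|D_n(z)|\mathbf 1_\Omega$. This proves Theorem 3. ∎

## 5. The log-determinant at fixed points

**Proposition 7.** *Assume (H1)–(H3). Then $\mathbb P(\Omega)\to1$ if $R_0$ is large enough. Fix finitely many points of $\mathbb C^+$, and a subsequence along which $\mathfrak b_n,\mathfrak c_n$ converge at these points and their conjugates. Along this subsequence, the values of $D_n$ at these points converge jointly to a Gaussian vector, with means $\lim\Re\mathfrak b_n(z)$ and covariances $\lim\frac12\Re[\mathfrak c_n(z,z')+\mathfrak c_n(z,\bar z')]$.*

Constants in this section may depend on the chosen points.

### Step 1: truncation

By (H3), there is $\delta_n\to0$ such that $u_n=\delta_n\sqrt n\to\infty$ and
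$$u_n^{-4}\sum_{j,k}\epsilon_{jk}\to0,\qquad\epsilon_{jk}=\mathbb E|x_{jk}|^4\mathbf 1\{|x_{jk}|>u_n\}.$$
If $\epsilon_{jk}>0$, let $E_{jk}$ be the union of $\{|x_{jk}|>u_n\}$ and an independent event of probability $\epsilon_{jk}/u_n^4$. Then
$$\mathbb P(E_{jk})\le2\epsilon_{jk}/u_n^4,\qquad\mathbb E(|x_{jk}|^2\mid E_{jk})\le2u_n^2.$$

On $E_{jk}$, replace $x_{jk}$ by its conditional mean plus $\Sigma^{1/2}$ times an independent pair of random signs. Here $\Sigma$ is the conditional covariance matrix of $x_{jk}$, viewed as a vector in $\mathbb R^2$.

This preserves all moments of order at most two, and changes the fourth absolute moment by $O(\epsilon_{jk})$. The matrix is unchanged with probability $1-o(1)$, and the kernels change by $o(1)$. So we may assume $|x_{jk}|\le C\delta_n\sqrt n$. By (F2), $\mathbb P(\Omega)\to1$ for large $R_0$, and every moment of $\|X\|/\sqrt n$ is bounded.

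Run the process of Section 4 with $\sigma=0$, using the same random order for all the points. Let $\tau$ be the smallest of their stopping times. Now $\gamma\asymp1$ and $K\asymp K_0\asymp n$, so $\mathbb P(\tau=\infty)\to1$.

Set $G(\bar z)=G(z)^*$. By (3.2), every moment of $\|G\|$ is bounded. By (3.4), $\|(P+Q)G(P+Q)\|\le C$ surely.

### Step 2: products of two resolvents

Let $G=G(z)$ and $M=M(z)$. We treat two cases together:
$$(G^\circ,M^\circ,t)=(G(z'),M(z'),1)\qquad\text{or}\qquad(G(z')^\top,M(z')^\top,\theta).$$
Put $\Xi=GPG^\circ$ and
$$\mathcal S_t[N]=t\langle P_SN\rangle P+\bar t\langle PN\rangle P_S.$$
Write $N\simeq N'$ if $\mathbb E|\langle O(N-N')\rangle|\to0$ uniformly in the time $i$ and in matrices $O$ that depend only on $S$ and have $\|O\|\le1$. We claim that
$$\mathcal XG\simeq-\mathcal S_1[G]G,\qquad\mathcal X\Xi\simeq-\mathcal S_1[G]\Xi-\mathcal S_t[\Xi]G^\circ. \tag{5.1}$$

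Condition on $S$. For a smooth function $\Phi$ of one entry $x$, Taylor's formula gives
$$\mathbb E\,x\Phi=\mathbb E(\partial_{\bar x}\Phi+\theta\,\partial_x\Phi)$$
up to a constant times the supremum of the second derivatives of $\Phi$ on $|x|\le Cu_n$. The conjugate formula holds for $\bar x$.

Apply this to each entry of $\mathcal X$ in $\langle O\mathcal XG\rangle$ and $\langle O\mathcal X\Xi\rangle$. There are $O(n^2)$ terms, with prefactor $n^{-3/2}$. By (3.2), the suprema of the second derivatives have expectation $O(n^{-1})$. So the total remainder is $O(n^{-1/2})$.

For the main terms, use $\partial G=-G(\partial\mathcal X)G$ and the following identities, valid for deterministic $N$ with errors in operator norm:
$$\mathbb E\,\mathcal XN\mathcal X=\mathcal S_1[N]+O(\|N\|/n),\qquad\mathbb E\,\mathcal XN\mathcal X^\top=\mathcal S_\theta[N]+O(\|N\|/n).$$
This proves (5.1) in conditional expectation.

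Resampling one column changes each matrix product that occurs by a matrix of bounded rank, whose norm has bounded moments. By Efron–Stein, each normalized trace has conditional variance $O(1/n)$. This proves (5.1).

By (3.1), $G=M-M(\mathcal X+\mathcal S_1[M])G$. Therefore
$$G-M\simeq M\mathcal S_1[G-M]G.$$
Proposition 6 gives $\langle P(G-M)\rangle\to0$ in $L^2$, uniformly in $i$. Taking $O=P_S$ and using $P_SMP=0$ gives $\langle P_S(G-M)\rangle\to0$. Hence
$$G\simeq M,\qquad\Xi\simeq M(P+\mathcal S_t[\Xi])M^\circ, \tag{5.2}$$
where the second relation follows from the first and (5.1).

The first relation remains true for test matrices with $\|O\|_2\le C\sqrt n$. Indeed, the part of $O$ with singular values above a constant $m$ has trace norm at most $Cn/m$, and $m$ can be taken arbitrarily large.

Put
$$\mathsf a=\langle PMM^\circ\rangle,\qquad\mathsf b_S=\langle P_SMP_SM^\circ\rangle,\qquad u_S=\frac{\mathsf a}{1-|t|^2\mathsf a\mathsf b_S}.$$
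By (2.1), $|\mathsf a\mathsf b_S|\le1-c$. Testing (5.2) against $P$ and $P_S$ gives
$$\langle P\Xi\rangle=\mathsf a(1+t\langle P_S\Xi\rangle)+o(1),\qquad\langle P_S\Xi\rangle=\bar t\,\mathsf b_S\langle P\Xi\rangle+o(1).$$
Solve these equations and then test against $Q$. With errors tending to zero in $L^1$, uniformly in $i$,
$$\begin{gathered}\langle P\Xi\rangle=u_S+o(1),\qquad\langle QGPG^\circ\rangle=\bar t\,u_S\langle QMP_SM^\circ\rangle+o(1),\\ \langle QG^\circ PG\rangle=t\,u_S\langle QM^\circ P_SM\rangle+o(1).\end{gathered}\tag{5.3}$$
The last identity is the complex conjugate of the second one at $(\bar z,\bar z')$.

For the step that reveals column $k$, define
$$\Gamma=\frac1n\Big(t(GPG^\circ)_{kk}+\bar t(G^\circ PG)_{kk}+|t|^2m_km_k'\langle P\Xi\rangle\Big).$$
Surely $|\Gamma|\le C/n$. Also
$$\mathsf b_{S\cup\{k\}}-\mathsf b_S=\tfrac1n\big((MP_SM^\circ)_{kk}+(M^\circ P_SM)_{kk}+m_km_k'\big).$$
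Fix $\delta>0$. For $q\ge\delta n$, (5.3) shows that
$$\mathbb E_i\Gamma=\mathbb E_i\big[|t|^2u_S(\mathsf b_{S\cup\{k\}}-\mathsf b_S)\big]+o_{L^1}(1/n).$$
The steps with $q<\delta n$ contribute $O(\delta)$ to the sum of either side.

The bracketed terms are $O(1/n)$. So removing $\mathbb E_i$ from them changes their sum by a martingale of variance $O(1/n)$. Each bracketed term equals the increment of $-\log(1-|t|^2\mathsf a\mathsf b_S)$ up to $O(n^{-2})$. We conclude that
$$\sum_i\mathbb E_i\Gamma=\begin{cases}-\log(1-\lambda(z,z'))+o_P(1)&\text{in the first case},\\-\log(1-\tilde\lambda(z,z'))+o_P(1)&\text{in the second case}.\end{cases}\tag{5.4}$$

### Step 3: the martingale

In unnormalized terms,
$$Y(z)=x_k^*Ge_k+e_k^*Gx_k-G_{kk}(x_k^*Gx_k-\langle PG\rangle),\qquad Y(\bar z)=\overline{Y(z)}.$$
These are martingale differences. By (1.2) and (F1), $\mathbb E_i|Y|^2\le C/n$ and
$$\sum_i\mathbb E|Y|^4\le C(n^{-1}+\delta_n^4)\to0. \tag{5.5}$$

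Write $G'=G(z')$ and $s_{jk}=\mathbb E\,x_{jk}|x_{jk}|^2$. By (1.2), $\mathbb E_xY(z)Y(z')$ is the sum of the following terms.

1. The two versions of $\Gamma$, with $G_{kk}G'_{kk}$ in place of $m_km_k'$.
2. The term $n^{-2}G_{kk}G'_{kk}\sum_j\kappa_{jk}G_{jj}G'_{jj}$.
3. The term $-n^{-3/2}G'_{kk}\sum_jG'_{jj}(\bar s_{jk}G_{jk}+s_{jk}G_{kj})$, and the same term with $G$ and $G'$ exchanged.

Before $\tau$ we have $|d|\le CL$. By Cauchy–Schwarz, replacing the displayed diagonal entries of $G,G'$ by those of $M,M'$ costs $O(L/(n\sqrt q))$ in conditional mean. These errors sum to $o(1)$.

After this replacement, the terms in item 1 are evaluated by (5.4). The terms in item 2 sum to $\chi(z,z')$. Their conditional means have the same sum up to $o_P(1)$, since each term is $O(1/n)$.

The conditional mean of a term in item 3 has the form $q^{-1}\langle OG\rangle$ or $q^{-1}\langle OG'\rangle$. Here $O$ depends only on $S$, is block off-diagonal, and satisfies $\|O\|_2\le C\sqrt n$. Since $\langle OM\rangle=\langle OM'\rangle=0$, this mean is $o_{L^1}(1/n)$ for $q\ge\delta n$. It is always $O(1/n)$. So item 3 contributes $o_P(1)$, and
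$$\sum_i\mathbb E_iY(z)Y(z')=\mathfrak c_n(z,z')+o_P(1). \tag{5.6}$$
By (F3) and the Cramér–Wold device, the sums $\Re\sum_iY(z)$ converge jointly to a centred Gaussian vector with the stated covariances.

### Step 4: the mean

By (3.3), (3.14) and (4.6),
$$D_n(z)=\Re\sum_i(Y+Z)+o_P(1).$$
We have $\mathbb E|ab|^2\le Cn^{-2}$. So (3.7) and Proposition 6 give $\sum_i|\Delta-1-Y|^2=o_P(1)$. Also $\max_i|Y|=o_P(1)$ by (5.5), and $\sum_i|Y|^2=O_P(1)$. Hence
$$\sum_i(\log\Delta-\Delta+1)=-\tfrac12\sum_iY^2+o_P(1)=-\tfrac12\mathfrak c_n(z,z)+o_P(1).$$
The last equality uses (5.5) and (5.6).

Before $\tau$, (3.9) gives $\operatorname{tr}PF=\rho\operatorname{tr}PV+O_{L^2}(n^{-1/2})$. Also $\operatorname{tr}(PR^\sharp)^2=\operatorname{tr}(PR)^2+O(1)$. Replace $G_{kk}$ by $m_k$ as in Step 3. The remaining terms of (3.15) then sum to
$$\sum_i\Big(ab+\frac{m_k^2}{2n}\langle PGPG\rangle\Big)+o_P(1).$$
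Each summand has second moment $O(n^{-2})$. Its conditional mean is $\frac12\mathbb E_i\Gamma$, taken in the first case with $z'=z$. By (5.4),
$$\sum_iZ=-\tfrac12\log(1-\lambda(z,z))-\tfrac12\mathfrak c_n(z,z)+o_P(1)=\mathfrak b_n(z)+o_P(1).$$
This proves Proposition 7. ∎

## 6. Proof of Theorem 1

**Lemma 8.** *Assume (H1)–(H3). Let $\phi$ be a real function on $\mathbb C$ with bounded support, such that $\phi(\bar z)=\phi(z)$ and $\int|\phi|\ell^8\,d^2z<\infty$. Then*
$$\mathbb E\exp\Big(\mathrm i\int\phi D_n\Big)-\exp\Big(\mathrm i\int\phi\,\mathfrak b_n-\frac12\iint\phi(z)\phi(z')\mathfrak c_n(z,z')\Big)\to0 .$$

*Proof.* Choose $R_0$ so large that $\mathbb P(\Omega)\to1$ and $\phi$ is supported in $|z|\le R_0/2$. Given $\delta>0$, choose a conjugation-invariant compact set $\mathcal K\subset\{|z|\le R_0/2\}\setminus\mathbb R$ with $\int_{\mathcal K^c}|\phi|\ell^8<\delta$. By Theorem 3, discarding $\mathcal K^c$ changes $\mathbf 1_\Omega\int\phi D_n$ by $O(\delta)$ in $L^1$, uniformly in $n$.

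The function $D_n$ is harmonic off the real axis. Theorem 3 and the interior gradient estimate therefore bound $\mathbb E\,\mathbf 1_\Omega\sup|\nabla D_n|$ on a neighbourhood of $\mathcal K$, uniformly in $n$. Partition $\mathcal K$ symmetrically into small cells, and move the mass of $\phi\,d^2z$ in each cell to one point. For a fine enough partition, independent of $n$, this costs a further $O(\delta)$.

By (2.4) and holomorphy, the same two operations change the kernel integrals by $O(\delta)$. For the resulting finite sum, the assertion follows from Proposition 7 and a subsequence argument. Let $\delta\to0$. ∎

Let $f\in\mathcal F$. For $y\ne0$, differentiation and integration by parts give
$$(\partial_x^2+\partial_y^2)\int f(x+yt)\varphi(t)\,dt=-\frac1y\int\big(f'(x+yt)-f'(x)\big)\big((1+t^2)\varphi(t)\big)'\,dt.$$
The $L^1(dx)$ norm of this function is at most $C\varpi_f(|y|)/|y|$. The derivatives of $\psi$ are supported away from $y=0$. Hence $\int|\phi_f|\ell^8<\infty$. Also $\phi_f$ is real, has bounded support, and is even in $y$.

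For smooth $f$, Green's formula gives
$$f(x)=\int\phi_f(z)\log|z-x|\,d^2z\qquad(x\in\mathbb R).$$
This extends to all $f\in\mathcal F$ by mollification. Indeed, the mollified functions converge uniformly, their images under $f\mapsto\phi_f$ converge in $L^1(\ell^8d^2z)$, and $|\log|z-x||\le C_x\ell(z)$ on bounded sets.

By Fubini's theorem, $\mathcal N_n(f)=\int\phi_fD_n$. Lemma 8 gives the Gaussian approximation. The assertions about $\mathfrak m_n$ and $\mathfrak v_n$ follow from (2.4) and dominated convergence. Joint convergence follows by linearity in $f$. ∎

## 7. Proof of Theorem 2

Let $p=n$, $A=I$, and let $T$ be real and diagonal with spectral distribution $\pi$. For real Gaussian entries, $\mathfrak b_n=\mathfrak b:=\frac12\log(1-\lambda(z,z))$. With $w=z+h$, the equations (1.1) become $g=-1/w$ and
$$z=w+\int t\,d\pi+\int\frac{t^2\,d\pi(t)}{w-t}.$$
By uniqueness, every $w\in\mathbb C^+$ for which this expression lies in $\mathbb C^+$ gives the solution at that point. Moreover,
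$$\lambda(z,z)=\int\frac{t^2\,d\pi(t)}{(w-t)^2},\qquad\frac{dz}{dw}=1-\lambda,\qquad\mathfrak b'(z)=\frac1{(1-\lambda)^2}\int\frac{t^2\,d\pi(t)}{(w-t)^3}. \tag{7.1}$$

**Populations with many small clusters.** For an integer $r\ge3$, take $\epsilon=10^{-5}$ and
$$\pi_r=\Big(1-\frac\epsilon r\Big)\delta_1+\frac\epsilon{r^2}\sum_{j=1}^r\delta_{t_j},\qquad t_j=4+\frac jr.$$
On the segment $w\in[4,5]+\mathrm i/(10r)$,
$$\int\frac{t^2\,d\pi_r(t)}{|w-t|^2}\le\frac19+25\epsilon\Big(200+2\sum_{m\ge1}m^{-2}\Big)<\frac14.$$
Thus $|\lambda|\le1/4$ and $\Im z\ge\frac34\Im w$ there. The images $z_j$ of the points $w_j=t_j+\mathrm i/(10r)$ satisfy
$$\Im z_j\ge\frac3{40r},\qquad|\Re z_j-\Re z_l|\ge\frac{3|j-l|}{4r}. \tag{7.2}$$
Separating the atom at $t_j$ from the others gives
$$\Big|\int\frac{t^2\,d\pi_r(t)}{(w_j-t)^3}\Big|\ge\epsilon r\Big(16000-50\sum_{m\ge1}m^{-3}\Big)-\frac1{27}\ge\frac r{10}.$$
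By (7.1), $|\mathfrak b'(z_j)|\ge r/20$.

**Test functions with large bias.** Choose $|a_j|=1$ with $a_j\mathfrak b'(z_j)=|\mathfrak b'(z_j)|$, and put
$$f_r(x)=\frac1r\sum_{j=1}^r\Re\frac{a_j}{z_j-x}.$$
By (7.2), $\|f_r\|_\infty\le C\log r$ and $\|f_r'\|_\infty\le Cr$. Let $\mathcal B$ be the Banach space of real functions with finite norm
$$\|f\|_{\mathcal B}=\|f\|_\infty+\sup_{0<|x-y|\le1}\frac{|f(x)-f(y)|}{|x-y|\log(e/|x-y|)}.$$
Treating $|x-y|\le r^{-1/2}$ and $|x-y|>r^{-1/2}$ separately gives
$$\|f_r\|_{\mathcal B}\le Cr/\log r. \tag{7.3}$$

Fix $r$, and let $n\to\infty$ through multiples of $10^5r^2$, with $T$ having spectral distribution exactly $\pi_r$. The statistic $\mathcal N_n(f_r)$ is the average over $j$ of the derivative of $D_n$ at $z_j$ in the direction $a_j$. By the mean value property, each such derivative is an integral of $D_n$ against a function in $C_c^\infty(\mathbb C^+)$, which we may symmetrize. By Lemma 8, $\mathcal N_n(f_r)$ converges to a Gaussian variable with mean
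$$\frac1r\sum_j|\mathfrak b'(z_j)|\ge\frac r{20}.$$

We can therefore choose an increasing sequence $n_r$, with $T_{n_r}$ having spectral distribution $\pi_r$, such that
$$\mathbb P\big(\mathcal N_{n_r}(f_r)\ge r/40\big)\ge1/3. \tag{7.4}$$
For all other $n$, put $T_n=I$. The spectral distributions of $T_n$ converge to $\delta_1$.

**A single test function.** Suppose that $\mathcal N_n(f)$ were tight for every $f\in\mathcal B$. The sets
$$\{f\in\mathcal B:\ \mathbb P(|\mathcal N_n(f)|>m)\le1/8\ \text{for all }n\},\qquad m=1,2,\dots,$$
are closed by Fatou's lemma, and they would cover $\mathcal B$. By Baire's theorem, one of them would contain a ball. Taking differences, we would find $m'$ such that
$$\mathbb P\big(|\mathcal N_n(f)|>m'\|f\|_{\mathcal B}\big)\le1/4\qquad\text{for all }n\text{ and all }f\in\mathcal B.$$
This contradicts (7.3) and (7.4) for large $r$.

So $\mathcal N_n(f)$ is not tight for some $f\in\mathcal B$. Multiply $f$ by a smooth cutoff equal to $1$ on a large interval. This leaves $\mathcal N_n(f)$ unchanged with probability tending to one. Dividing by a constant gives the stated modulus of continuity. ∎
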